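\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\lcm}{lcm}
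\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Projected canonical bases of finite Coxeter groups]
{Projected canonical bases of finite Coxeter groups and Blasiak's positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak used quantum Schur--Weyl duality to show that the transition matrices relating
the Kazhdan--Lusztig bases in type $A$ to their projections, and the two Kazhdan--Lusztig
bases of a Specht module to each other, are the identity at $u=0$ and $u=\infty$.
We prove this for every finite Coxeter group, every positive weight function and every
chain of parabolic subgroups, and we determine the linear term of every entry.
We then decide each part of Blasiak's positivity conjecture. The prediction about
denominators is true, and with equal parameters it holds for all finite Coxeter groups.
The predictions about nonnegative coefficients are false for the symmetric group
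$\Sym_r$ for every sufficiently large $r$.
\end{abstract}
\maketitle

\section{Introduction}

The Hecke algebra $\HH_r$ of the symmetric group $\Sym_r$ has an upper canonical basis
$\{C_w\}$ and a lower canonical basis $\{C'_w\}$, both due to Kazhdan and Lusztig
\cite{KL}. Blasiak \cite{Bla} attached several transition matrices to them.
Projecting each basis element to the isotypic component of its two-sided cell gives
matrices $\tilde T$ and $\tilde T'$. On the irreducible module $M_\lambda$, the matrices
$T(\lambda)$ and $T'(\lambda)$ compare the two canonical bases with seminormal bases, and
$S(\lambda)$ compares them with each other. His main theorem says that all of these
matrices are the identity at $u=0$ and $u=\infty$. The proof goes through crystal lattices
in tensor space, and he asks what happens for other finite Coxeter groups
\cite[Remark 7.2]{Bla}.

We answer this question, allowing unequal parameters and assuming none of Lusztig's
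conjectures on cells. Any chain of parabolic subgroups determines a projected canonical
basis. Its transition matrix is unitriangular for an explicit partial order $\prec$, and
the entry indexed by $y\prec w$ is
\[
\mu(y,w)\,u+O(u^2),
\]
where $\mu$ is the Kazhdan--Lusztig $\mu$-function (Theorem \ref{t main}). The same
expansion holds at infinity. Every cell module also has an analogue of $S(\lambda)$, equal
to $I+u\mu+O(u^2)$ (Theorem \ref{t cell}). In type $A$ the linear terms of $\tilde T$ and
$T(\lambda)$ were found in \cite{Bla} under a hypothesis on descent sets, which is now removed.

We next turn to \cite[Conjecture 7.9]{Bla}, restated below as Conjecture \ref{cj}.
Part (c) says that the least common denominator of $\tilde T$ is $[r]!$. We prove it for all
finite Coxeter groups with equal parameters, with the Poincar\'e polynomial in place of
$[r]!$ (Theorem \ref{t denominator}). Parts (a) and (b), checked in \cite{Bla} for
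$r\le 8$, predict nonnegative coefficients when the denominators of $T(\lambda)$,
$T'(\lambda)^{-1}$ and $S(\lambda)$ are cleared minimally. They fail for each of these
matrices, for all large $r$ (Theorem \ref{t false}). Explicit counterexamples are
$T((95,1))$ and $S((93,46))$. The failure for all large $r$ comes from the nontrivial
zeros of the Riemann zeta function.

A weaker property is proposed in \cite[Remark 7.10]{Bla}: that the entries take nonnegative
values at every real $u>0$. Our counterexamples satisfy it. We verify it for $S(\lambda)$ in
general, and for $T(\lambda)$ when $\lambda$ is a hook or has two rows or two columns.
We have not been able to prove or disprove it for $T(\lambda)$ with $\lambda$ arbitrary.

Several earlier works are close to ours. Our main tool is the almost orthonormality of
canonical bases, a principle that goes back to Kashiwara and Lusztig
(see \cite[\S14.2]{LQ}). Haidar and Yacobi \cite{HY} prove triangularity in $M_\lambda$ at
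$u=1$ for all multiplicity-free chains. Baine \cite{Bai} expands the idempotent of the sign
representation in the canonical basis, which gives one column of $\tilde T'$.
For equal parameters, invariant forms that are nondegenerate modulo $u$ occur in Geck's work
on balanced representations \cite{G3}, and the appearance of $\mu$ in Theorem \ref{t cell}
is akin to a formula of Springer (see \cite{SX}). The product of cyclotomic polynomials
behind our counterexamples was related to the zeta function by Amoroso \cite{Amo}, in
connection with its height.

Notation and background occupy \S\ref{s prelim}. Projected canonical bases are treated in
\S\ref{s projected}, and \S\ref{s cells} passes to cell modules and to $M_\lambda$.
In \S\ref{s two row} we compute two families of denominators and deduce the counterexamples.

\section{Preliminaries and notation}\label{s prelim}

This section fixes conventions, which agree with \cite{Bla} in type $A$, and introduces the
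bilinear form on which the proofs rest. A general reference is \cite{LU}.

\subsection{General notation}
Put $\A=\ZZ[u,u^{-1}]$ and $K=\QQ(u)\subseteq\QQ((u))$. The bar-involution of $K$ sends $u$
to $u^{-1}$. We write $f\doteq g$ if $f=\pm u^kg$ for some $k\in\ZZ$, and $f=O(u^k)$ if
$u^{-k}f$ has no pole at $0$. A bar-invariant $f$ has the same expansion in $u^{-1}$ at
infinity as it has in $u$ at zero. Let $\OO=K\cap\ZZ[[u]]$. A square matrix over $\OO$ that
is the identity at $u=0$ is invertible over $\OO$. Finally,
$[k]=(u^k-u^{-k})/(u-u^{-1})$, and $[k]!$ and $\qbin{k}{j}$ are the corresponding factorial
and binomial coefficient.

\subsection{Canonical bases and cells}
Let $(W,\Sigma)$ be a finite Coxeter system with length function $\ell$ and longest element
$w_0$. Let $L:\Sigma\to\ZZ_{>0}$ take equal values on conjugate generators. The case $L=1$
is that of \emph{equal parameters}. The Hecke algebra $\HH$ has $\A$-basis $\{T_w\}$, with
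$T_vT_w=T_{vw}$ when lengths add and $(T_s-u^{L(s)})(T_s+u^{-L(s)})=0$. Write
$K\HH=K\otimes_\A\HH$. The bar-involution extends to a ring automorphism with
$\overline{T_s}=T_s^{-1}$.

The \emph{upper canonical basis} consists of the unique bar-invariant elements
\[
C_w=\sum_{x\le w}p_{x,w}T_x,\qquad p_{w,w}=1,\qquad p_{x,w}\in u\ZZ[u]\ \text{ for }x<w.
\]
The \emph{lower canonical basis} $\{C'_w\}$ is defined with $u^{-1}\ZZ[u^{-1}]$ instead.
The $K$-algebra automorphism $\theta:T_s\mapsto-T_s^{-1}$ sends $C_w$ to
$(-1)^{\ell(w)}C'_w$. Set $p_{x,w}=0$ if $x\not\le w$, and let $\mu(x,w)=\mu(w,x)$ be the
coefficient of $u$ in $-p_{x,w}-p_{w,x}$. For equal parameters this is the usual edge weight
of the $W$-graph.

For $Y\subseteq W$, let $N_Y$ be the $K$-span of $\{C_y:y\in Y\}$. The right preorder on $W$
is the one whose lower sets are the $Y$ for which $N_Y$ is a right ideal. The two-sided
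preorder is defined likewise from two-sided ideals. Their equivalence classes are the
\emph{right cells} and \emph{two-sided cells}, and each kind is partially ordered.
By means of $\theta$, the lower canonical basis gives the same preorders.

For $J\subseteq\Sigma$, let $\HH_J\subseteq\HH$ be the Hecke algebra of the parabolic
subgroup $W_J$. Write $w=x\cdot\pi_J(w)$, where $\pi_J(w)\in W_J$ and $x$ is minimal in
$wW_J$. We need Geck's theorem on the induction of cells \cite[\S3]{G1}, which holds for
all $L$. It says that if $X\subseteq W_J$ and $N_X$ is a left ideal of $K\HH_J$, then
\begin{equation}\label{e induction}
K\HH\cdot N_X=N_{\hat X},\qquad\text{where }\hat X=\pi_J^{-1}(X).
\end{equation}

\subsection{A symmetric bilinear form}
Let $(\cdot,\cdot)$ be the form on $K\HH$ for which the $T_w$ are orthonormal. Let $\flat$ be
the $K$-linear antiautomorphism fixing each $T_s$. Multiplication by $T_s$ on either side has
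a symmetric matrix in the basis $\{T_w\}$, so
\begin{equation}\label{e adjoint}
(ah,b)=(a,bh^\flat),\qquad (ha,b)=(a,h^\flat b).
\end{equation}
A sum of nonzero squares in $K$ is nonzero, so the form is nondegenerate on every subspace.
Its Gram matrix $G$ in the upper canonical basis has entries in $\ZZ[u]$, and
\begin{equation}\label{e gram}
G_{xy}=\sum_zp_{z,x}p_{z,y}=\delta_{xy}-\mu(x,y)\,u+O(u^2).
\end{equation}
We write $G_{XY}$ for the submatrix with rows $X$ and columns $Y$. By \eqref{e gram}, every
$G_{YY}$ is invertible over $\OO$.

\section{Projected canonical bases}\label{s projected}

We attach a central idempotent to each two-sided cell of a parabolic subgroup and compute its
action by orthogonal projection. This gives the main theorem. The denominators are then read
off from generic degrees.

\subsection{The idempotent of a two-sided cell}
Let $X\subseteq W_J$ be a lower set for the two-sided preorder of $W_J$. By
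\eqref{e adjoint}, the orthogonal complement of $N_X$ in $K\HH_J$ is a two-sided ideal.
Hence $N_X=K\HH_J\,e_X$ for a central idempotent $e_X$ of $K\HH_J$. Right multiplication by
$e_X$ is an orthogonal projection of $K\HH_J$. It is therefore self-adjoint, and
$e_X^\flat=e_X$. Also $\overline{e_X}=e_X$, because $e_X$ is the identity element of the
bar-stable ring $N_X$.

\begin{lemma}\label{l projection}
If $w\in\hat X$, then $C_we_X=C_w$. If $w\notin\hat X$, then
$C_we_X=\sum_{y\in\hat X}a_yC_y$, where
\[
(a_y)_{y\in\hat X}=G_{\hat X\hat X}^{-1}G_{\hat Xw},\qquad a_y\in\OO,\qquad
a_y=-\mu(y,w)\,u+O(u^2).
\]
\end{lemma}

\begin{proof}
Right multiplication by $e_X$ on all of $K\HH$ is idempotent, and it is self-adjoint by
\eqref{e adjoint}. Its image is $N_{\hat X}$ by \eqref{e induction}. So it is the orthogonal
projection onto $N_{\hat X}$, which gives the formula for the $a_y$. The rest follows from
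\eqref{e gram}.
\end{proof}

For a two-sided cell $\bc$ of $W_J$, define the central idempotent
\[
p_\bc=e_{\le\bc}-e_{<\bc}\in K\HH_J,
\]
where the subscripts denote the unions of the cells weakly and strictly below $\bc$.
By Lemma \ref{l projection}, right multiplication by $p_\bc$ has a matrix over $\OO$ in the
basis $\{C_w\}$. At $u=0$ this matrix is the coordinate projection onto the $C_w$ with
$\pi_J(w)\in\bc$.

\subsection{Projection along a chain of parabolic subgroups}
Fix a chain $\bJ=(J_1\supseteq\cdots\supseteq J_m)$ of subsets of $\Sigma$. Let $\bc_i(w)$ be
the two-sided cell of $W_{J_i}$ containing $\pi_{J_i}(w)$. Write $y\prec w$ if
$\bc_i(y)\le\bc_i(w)$ for all $i$, with at least one inequality strict. The \emph{projected
upper and lower canonical basis elements} are
\[
\tilde C^\bJ_w=C_w\,p_{\bc_1(w)}\cdots p_{\bc_m(w)},\qquad
\tilde C'^\bJ_w=C'_w\,\theta\bigl(p_{\bc_1(w)}\cdots p_{\bc_m(w)}\bigr).
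\]

\begin{theorem}\label{t main}
For every finite $W$, every $L$ and every chain $\bJ$,
\[
\tilde C^\bJ_w=C_w+\sum_{y\prec w}\tilde T^\bJ_{yw}C_y,\qquad
\tilde C'^\bJ_w=C'_w+\sum_{y\prec w}(-1)^{\ell(w)-\ell(y)}\,\tilde T^\bJ_{yw}C'_y,
\]
where, for all $y\prec w$, the coefficient $\tilde T^\bJ_{yw}$
\begin{enumerate}
\item[(i)] is bar-invariant,
\item[(ii)] belongs to $u\OO$,
\item[(iii)] equals $\mu(y,w)\,u+O(u^2)$.
\end{enumerate}
In particular, both transition matrices are the identity at $u=0$ and $u=\infty$.
\end{theorem}

\begin{proof}
The second expansion follows from the first by applying $\theta$. Put $p_i=p_{\bc_i(w)}$ and
$e_i=e_{<\bc_i(w)}$. These elements all commute, since $p_i$ and $e_i$ are central in
$K\HH_{J_i}$ and the subalgebras are nested. They are bar-invariant, which proves (i).

For each $i$ we have $\tilde C^\bJ_w\in K\HH\,e_{\le\bc_i(w)}$. So by \eqref{e induction},
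any $C_y$ occurring in $\tilde C^\bJ_w$ has $\bc_i(y)\le\bc_i(w)$ for all $i$.
Lemma \ref{l projection} gives $C_wp_i=C_w-C_we_i$, and telescoping yields
\begin{equation}\label{e telescope}
\tilde C^\bJ_w=C_w-\sum_{i=1}^mC_we_i\,p_{i+1}\cdots p_m.
\end{equation}
The $i$-th summand lies in $K\HH e_i$, so it involves only $C_y$ with $\bc_i(y)<\bc_i(w)$.
This proves the stated triangularity. The coordinates of $C_we_i$ lie in $u\OO$ and each
$p_j$ acts by a matrix over $\OO$, which proves (ii).

By Lemma \ref{l projection} and the description of $p_j$ at $u=0$, the $i$-th summand is
congruent modulo $u^2$ to $-u\sum_y\mu(y,w)C_y$. Here $y$ runs over the elements with
$\bc_i(y)<\bc_i(w)$ and $\bc_j(y)=\bc_j(w)$ for all $j>i$. A given $y\prec w$ satisfies this
for exactly one $i$, the largest one with $\bc_i(y)\ne\bc_i(w)$. Now \eqref{e telescope}
gives (iii).
\end{proof}

For the one-term chain $\bJ=(\Sigma)$, we denote the two transition matrices by $\tilde T$
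and $\tilde T'$. In type $A$, the two-sided ideal $K\HH p_\bc\cong N_{\le\bc}/N_{<\bc}$ is
isotypic, so $p_\bc$ is a minimal central idempotent. Thus $\tilde T$ and $\tilde T'$ are the
matrices of \cite[Corollary 7.1]{Bla}.

\begin{example}
In $\Sym_4$ the elements $y=3412$ and $w=1324$ have the same right descent set, so
\cite[Corollary 7.1(iv)]{Bla} does not apply to them. We have $y\prec w$ and $\mu(y,w)=1$, so
$\tilde T_{yw}=u+O(u^2)$. This agrees with the value $1/[2]$ tabulated in \cite[\S7.1]{Bla}.
\end{example}

\subsection{Denominators}
Let $X$ be a nonzero matrix with bar-invariant entries in $K$. As in \cite{Bla}, $D(X)\in K$
denotes a scalar such that the entries of $D(X)X$ are bar-invariant elements of $\A$ with no
common factor. It is unique up to sign. Since $\A$ is factorial, $D(X)$ generates the
$\A$-module of all $g\in K$ for which $gX$ has entries in $\A$.

Put $P_W=\sum_{w\in W}u^{2\ell(w)-\ell(w_0)}$, so that $P_{\Sym_r}=[r]!$.

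\begin{theorem}\label{t denominator}
For every finite $W$ with equal parameters, $\pm D(\tilde T)=\pm D(\tilde T')=\pm P_W$.
\end{theorem}

\begin{proof}
We use the following standard facts \cite[Chapters 7 and 9]{GP}. The algebra
$\RR(u)\otimes_\A\HH$ is split semisimple. The central idempotent of an irreducible character
$\chi$ is $c_\chi^{-1}\sum_w\chi(T_w)T_{w^{-1}}$, where $c_\chi$ is the Schur element.
The values $\chi(T_w)$ and the generic degree $P_W/c_\chi$ lie in $\RR[u,u^{-1}]$.

Each $p_\bc$ is a sum of such idempotents, so $P_W\tilde T$ has entries in $\RR[u,u^{-1}]$.
These entries have integer coefficients by Theorem \ref{t main}(ii), and they are
bar-invariant.

The identity of $W$ is a two-sided cell by itself, affording the representation
$T_s\mapsto u$. Its projected basis element is therefore the idempotent
$P_W^{-1}\sum_wu^{\ell(w)-\ell(w_0)}T_w$, in which $C_{w_0}$ has coefficient $P_W^{-1}$.
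So one entry of $P_W\tilde T$ is $1$, and $D(\tilde T)=\pm P_W$. The entries of $\tilde T'$
differ from those of $\tilde T$ only by signs.
\end{proof}

\section{Consequences for cell modules}\label{s cells}

The same form compares the upper and lower canonical bases of a cell module. We do this in
general, specialize to $M_\lambda$, and then discuss positivity.

\subsection{The upper and lower canonical basis of a cell module}
A right cell $\Lambda$ gives a right $K\HH$-module $M_\Lambda=N_{\le\Lambda}/N_{<\Lambda}$
with basis $\{C_x\}_{x\in\Lambda}$. The lower canonical basis gives $M'_\Lambda$ in the same
way. Let $R_s$ be the matrix of $C_s$ on $M_\Lambda$, with the images of basis vectors as
columns. Its entries are bar-invariant.

Since $T_{w_0}\overline{T_z}=T_{w_0z}$, the inversion formula for Kazhdan--Lusztig
polynomials (\cite[Theorem 3.1]{KL}, \cite[Chapter 11]{LU}) can be written as
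\[
(C_x,\;T_{w_0}C'_{w_0y})=\delta_{xy}.
\]
With \eqref{e adjoint}, this shows that $w_0\Lambda$ is a right cell and that $C_s$ acts on
the basis $\{C'_{w_0x}\}_{x\in\Lambda}$ of $M'_{w_0\Lambda}$ by the transpose $R_s^t$.
So a homomorphism $M'_{w_0\Lambda}\to M_\Lambda$ is a matrix $S$ such that
\begin{equation}\label{e intertwine}
R_sS=SR_s^t\qquad\text{for all }s\in\Sigma.
\end{equation}

\begin{theorem}\label{t cell}
For every finite $W$, every $L$ and every right cell $\Lambda$, there is an isomorphism
$M'_{w_0\Lambda}\to M_\Lambda$ whose matrix $S$ is symmetric, has bar-invariant entries, and
satisfies
\[
S_{xy}=\delta_{xy}+\mu(x,y)\,u+O(u^2)\qquad(x,y\in\Lambda).
\]
\end{theorem}

\begin{proof}
Let $Y$ be the union of the right cells strictly below $\Lambda$. The right ideal
$N_{\le\Lambda}\cap N_Y^\perp$ maps isomorphically onto $M_\Lambda$. The preimages of the
$C_x$ have Gram matrix
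\[
B=G_{\Lambda\Lambda}-G_{\Lambda Y}G_{YY}^{-1}G_{Y\Lambda}.
\]
The subtracted term is $O(u^2)$ by \eqref{e gram}, so $B^{-1}$ has the required expansion.
By \eqref{e adjoint} we have $BR_s=R_s^tB$, so $B^{-1}$ is a symmetric solution of
\eqref{e intertwine}. So is $\overline{B^{-1}}$, because $R_s$ is bar-invariant. Take
\[
S=\frac{B^{-1}+u^k\,\overline{B^{-1}}}{1+u^k}.
\]
This is bar-invariant, and $S=B^{-1}+O(u^2)$ once $k$ is large enough.
\end{proof}

\subsection{Type $A$}
Now let $W=\Sym_r$, with simple reflections $s_1,\dots,s_{r-1}$. We recall the labels of
\cite[\S3.3]{Bla}. The right cells are the fibers of the insertion tableau. The two-sided
cells are the fibers of the shape, and they are ordered by dominance (see \cite{G2}).
If $Q(w)$ is the recording tableau, the images of $C_w$ and $C'_w$ in their cell modules are
written $C_{Q(w)}$ and $C'_{Q(w)^t}$. This gives two bases $\{C_Q\}$ and $\{C'_Q\}$ of the
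absolutely irreducible module $M_\lambda$, indexed by $\SYT(\lambda)$.

Let $w_\lambda$ be the longest element of
$\Sym_{\lambda_1}\times\Sym_{\lambda_2}\times\cdots$. Put $Q_0=Q(w_\lambda)^t$, the tableau
whose rows are filled consecutively. The matrix $S(\lambda)$ expressing $\{C'_Q\}$ in terms
of $\{C_Q\}$ is unique up to a scalar, and \emph{we normalize it by}
$S(\lambda)_{Q_0Q_0}=1$.

The upper and lower seminormal bases are obtained by multiplying $C_Q$ and $C'_Q$ by the
minimal central idempotents of $K\HH_k$ of shapes $\sh(Q|_k)$, for $1\le k\le r$.
Here $Q|_k$ is the subtableau with entries $1,\dots,k$. The columns of $T(\lambda)$ and
$T'(\lambda)$ express these bases in terms of $\{C_Q\}$ and $\{C'_Q\}$. One has
$T'(\lambda)^{-1}=T(\lambda)^t$ by \cite[Proposition 7.7]{Bla}. Write $R\preceq Q$ if
$\sh(R|_k)\trianglelefteq\sh(Q|_k)$ for all $k$.

\begin{corollary}\label{c type A}
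For all $R,Q\in\SYT(\lambda)$,
\begin{enumerate}
\item[(i)] $S(\lambda)_{RQ}=\delta_{RQ}+\mu(R,Q)\,u+O(u^2)$,
\item[(ii)] $T(\lambda)_{QQ}=1$, and $T(\lambda)_{RQ}=0$ unless $R\preceq Q$,
\item[(iii)] $T(\lambda)_{RQ}=\mu(R,Q)\,u+O(u^2)$ if $R\prec Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $Q(w_0x)=Q(x)^t$, Schur's lemma gives $S(\lambda)=S/S_{Q_0Q_0}$ with $S$ as in
Theorem \ref{t cell}. As $S_{Q_0Q_0}=1+O(u^2)$, this proves (i).

Let $\bJ$ correspond to $\Sym_r\supseteq\Sym_{r-1}\supseteq\cdots\supseteq\Sym_1$.
The factor of $w$ in $\Sym_k$ has recording tableau $Q(w)|_k$. So $T(\lambda)$ is the
principal submatrix of $\tilde T^\bJ$ on a right cell, and Theorem \ref{t main} gives (ii)
and (iii).
\end{proof}

\subsection{Positivity}
We can now state the conjecture discussed in the introduction.

\begin{conjecture}[Blasiak {\cite[Conjecture 7.9]{Bla}}]\label{cj}
Let $\lambda\vdash r$.
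\begin{enumerate}
\item[(a)] For $X\in\{T(\lambda),T'(\lambda)^{-1},S(\lambda)\}$, the sign of $D(X)$ can be
chosen so that $D(X)X$ is a matrix over $\ZZ_{\ge0}[u,u^{-1}]$.
\item[(b)] For $X\in\{T(\lambda),T'(\lambda)^{-1}\}$, one of $\pm D(X)$ lies in
$\ZZ_{\ge0}[u,u^{-1}]$.
\item[(c)] Up to sign, $D(\tilde T)$ and $D(\tilde T')$ equal $[r]!$.
\end{enumerate}
\end{conjecture}

Part (c) is a case of Theorem \ref{t denominator}. Parts (a) and (b) are disproved in
\S\ref{s two row}. The next two propositions record what we can save of them, and they are not
used later. The first is essentially known, since the invariant form on $M_\lambda$ has a
categorical interpretation \cite{KMS}. Put $[\lambda]!=\prod_i[\lambda_i]!$.

\begin{proposition}
The matrix $[\lambda]!\,S(\lambda)$ has entries in $\ZZ_{\ge0}[u,u^{-1}]$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the right cell of $w_\lambda$. Let $H(a,b)$ be the coefficient of
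$C'_{w_\lambda}$ when $ab^\flat$ is expanded in the lower canonical basis. This form is
symmetric, since $(C'_w)^\flat=C'_{w^{-1}}$, and it satisfies $H(ah,b)=H(a,bh^\flat)$.
It vanishes if $a=C'_y$ with $y$ strictly below $\Lambda$, so it descends to $M'_\Lambda$.
Its Gram matrix there solves \eqref{e intertwine} and is thus a multiple of $S(\lambda)$.
The multiple is $[\lambda]!$ because $(C'_{w_\lambda})^2=[\lambda]!\,C'_{w_\lambda}$.
The entries are structure constants of $\{C'_w\}$, which have nonnegative coefficients
\cite[\S3]{LC}.
\end{proof}

For the second, let $w_J$ be the longest element of $W_J$. Call $Q$ \emph{monomial} if $C'_Q$
is a scalar multiple of a product $C'_{Q_0}C'_{w_{J_1}}\cdots C'_{w_{J_k}}$. The argument is
close to the study of invariant cones at $u=1$ by Goertzen and Williamson \cite{GW}.
For two rows or two columns, compare also the explicit formulas of \cite{KKP}.

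\begin{proposition}
If $Q$ is monomial, the entries in row $Q$ of $T(\lambda)$ are nonnegative at every real
$u>0$. Every $Q$ is monomial if $\lambda$ is a hook or has two rows or two columns.
\end{proposition}

\begin{proof}
Let $\{f_R\}$ be the lower seminormal basis. Then $C'_Q=\sum_{R\succeq Q}T(\lambda)_{QR}f_R$,
and in particular $C'_{Q_0}=f_{Q_0}$. The idempotents involved have only quantum factorials as
denominators, so we may specialize to a real $u>0$.

We claim that $C'_{s_i}$ has a nonnegative matrix in the basis $\{f_R\}$. Let $R'$ be $R$
with $i$ and $i+1$ exchanged, and put $f_{R'}=0$ if $R'$ is not standard. The seminormal form
\cite{Ram} reads
\[
f_RC'_{s_i}=\frac{[d+1]}{[d]}f_R+\beta_Rf_{R'},
\]
where $d\ne0$ is the content of $i+1$ minus that of $i$ in $R$. The diagonal coefficient is
nonnegative. If $R'$ is standard, then $|d|\ge2$ and
$\beta_R\beta_{R'}=[d+1][d-1]/[d]^2>0$. So it suffices to show that $\beta_R\ge0$ when
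$R'\prec R$.

In that case $\beta_R$ is the coefficient of $C'_{R'}$ in $f_RC'_{s_i}$. For $U\succ R$, the
vector $C'_{R'}$ does not occur in $f_U$. It does not occur in $f_{U'}$ either, since
$U'\preceq R'$ would force $\sh(U|_k)=\sh(R|_k)$ for all $k\ne i$, and hence $U\in\{R,R'\}$.
Thus $\beta_R$ is also the coefficient of $C'_{R'}$ in $C'_RC'_{s_i}$. This is nonnegative,
which proves the claim.

As in \cite[Proposition 2.7]{Pyl}, the elements $C'_s/[2]$, $s\in J$, act on the regular
representation by orthogonal projections, and the powers of their average converge to
$C'_{w_J}/P_{W_J}$. So $C'_{w_J}$ also has a nonnegative matrix. If $Q$ is monomial, then
$hC'_Q=f_{Q_0}C'_{w_{J_1}}\cdots C'_{w_{J_k}}$ for some nonzero $h$, and
$h\in\ZZ_{\ge0}[u,u^{-1}]$ by positivity of structure constants. The first statement follows.

For the second, let $w$ be the element of the right cell of $w_\lambda$ with $Q(w)^t=Q$.
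Then $C'_{Q_0}C'_w=[\lambda]!\,C'_Q$. It is enough to know that $C'_w$ acts on $M_\lambda$ as
a multiple of a product of elements $C'_{w_J}$.
\begin{itemize}
\item If $\lambda$ is a hook, each letter of $w$ is larger than all earlier letters or smaller
than all of them. So $w$ avoids $3412$ and $4231$, and $C'_w$ factors in this way by
\cite{Ska}.
\item If $\lambda$ has two rows, $w$ is maximal in its coset for a maximal parabolic subgroup.
The factorization is given by Zelevinsky's small resolutions of Grassmannian Schubert
varieties \cite{Zel}.
\item If $\lambda$ has two columns, $w$ avoids $321$ and $M_\lambda$ is a module for the
Temperley--Lieb quotient. There $C'_w$ is a product of elements $C'_s$ by \cite{FG}. \qedhere
\end{itemize}
\end{proof}

\section{The two-row case}\label{s two row}

Two-row shapes already give counterexamples to Conjecture \ref{cj}(a) and (b). We first
identify the relevant denominators and then study their coefficients. Throughout, $q=u^2$,
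$\Phi_k$ is the $k$-th cyclotomic polynomial, and
\[
(n)_q=1+q+\cdots+q^{n-1}\doteq[n],\qquad
\Pi_n(q)=\prod_{k=2}^n\Phi_k(q)\doteq\lcm([1],\dots,[n]).
\]

\subsection{Two families of denominators}

\begin{proposition}\label{p T}
Let $\lambda=(n,1)$, and let $Q_j$, $1\le j\le n$, be the tableau with $j+1$ in its second
row. Then $T(\lambda)_{Q_iQ_j}$ is $[i]/[j]$ for $i\le j$ and $0$ otherwise. Consequently
$D(T(\lambda))\doteq\Pi_n(q)$.
\end{proposition}

\begin{proof}
Put $a_j=C_{Q_j}$. The $W$-graph of $M_\lambda$ is a path: $a_jC_{s_i}$ equals $-[2]a_i$ if
$i=j$, equals $a_i$ if $|i-j|=1$, and is zero otherwise. Let
$z_j=\sum_{i\le j}([i]/[j])a_i$. Since $[2][i]=[i-1]+[i+1]$, we have $z_jC_{s_i}=0$ for
$i<j$. So $z_j$ spans a trivial $\HH_j$-module. For $k>j$ it lies in the span of
$a_1,\dots,a_{k-1}$, which is an $\HH_k$-submodule isomorphic to $M_{(k-1,1)}$. Hence $z_j$
is a multiple of the seminormal vector indexed by $Q_j$. The two are equal because $a_j$ has
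coefficient $1$ in both. The last claim follows since every $1/[j]$ is an entry.
\end{proof}

\begin{proposition}\label{p S}
For $a\ge b\ge1$,
\[
D(S((a,b)))\doteq\lcm\Bigl(\qbin a0,\qbin a1,\dots,\qbin ab\Bigr).
\]
If $b\ge\lfloor a/2\rfloor$, then $D(S((a,b)))\doteq\Pi_{a+1}(q)/(a+1)_q$.
\end{proposition}

\begin{proof}
Let $V$ be the natural representation of the quantum group of $\mathfrak{gl}_2$, with basis
$v_1,v_2$. We use the commuting actions on $V^{\otimes(a+b)}$ from \cite[\S\S4--5]{Bla}, where
$\Delta(E_1)=E_1\otimes K_1^{-1}+1\otimes E_1$. Let $\bT$ be the $\A$-span of the tensor
monomials with $a$ factors $v_1$ and $b$ factors $v_2$. It is generated over $\HH_{a+b}$ by
$\mathbf v=v_1^{\otimes a}\otimes v_2^{\otimes b}$, and $\mathbf vT_{s_i}=u\mathbf v$ for
$i\ne a$. Each $T_{s_i}$ is self-adjoint for the form $(\cdot,\cdot)$ in which the monomials
are orthonormal.

Let $M$ be the kernel of $E_1$ on $\bT$. By \cite[Corollary 5.7 and the proof of
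Theorem 6.1]{Bla}, which follow \cite{Bru}, $M$ is spanned by part of the upper canonical
$\A$-basis of $\bT$, and this part is a copy of the basis $\{C_Q\}$ of $M_{(a,b)}$.
Let $\{C^*_Q\}\subseteq KM$ be the dual basis and $M^*$ its $\A$-span. The generators act on
$\{C_Q^*\}$ by the transposed matrices. So $S((a,b))$ is the matrix of $\{C^*_Q\}$ in terms of
$\{C_Q\}$, divided by its corner entry $(C^*_{Q_0},C^*_{Q_0})$.

Since $M$ is a direct summand of $\bT$ and the form on $\bT$ is unimodular, orthogonal
projection to $KM$ maps $\bT$ onto $M^*$. Hence $M^*=z\HH_{a+b}$, where $z$ is the projection
of $\mathbf v$. Every $Q\ne Q_0$ has a descent $i\ne a$. For this $i$ we have
$C_QT_{s_i}=-u^{-1}C_Q$ and $zT_{s_i}=uz$, so $(z,C_Q)=0$. Thus $z=\alpha C^*_{Q_0}$ with
$\alpha\in\A$, and $\alpha$ is a unit because $M^*=z\HH_{a+b}\subseteq\alpha M^*$.
In particular $(C^*_{Q_0},C^*_{Q_0})\doteq(z,z)=(z,\mathbf v)$. Put $z'=z/(z,\mathbf v)$.
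For $g\in K$ we obtain
\begin{equation}\label{e integral}
gS((a,b))\text{ has entries in }\A\iff gz'\HH_{a+b}\subseteq M\iff gz'\in\bT.
\end{equation}

It remains to compute $z'$. Let $x_j=F_1^jv_1^{\otimes a}/[j]!$ and
$y_j=F_1^jv_1^{\otimes b}/[j]!$. These are bases of the quantum symmetric powers, and each is
a sum of distinct monomials with powers of $u$ as coefficients. Since $z'T_{s_i}=uz'$ for
$i\ne a$, we can write
\[
z'=\sum_{j=0}^bc_j\,x_j\otimes y_{b-j},\qquad c_0=1.
\]
We have $E_1x_j=[a-j+1]x_{j-1}$ and $E_1y_j=[b-j+1]y_{j-1}$. So $E_1z'=0$ gives
\[
u^{b-2j}[a-j+1]\,c_j+[j]\,c_{j-1}=0\qquad(1\le j\le b),
\]
and hence $c_j\doteq\qbin aj^{-1}$. Different summands of $z'$ involve different monomials.
The first formula now follows from \eqref{e integral}.

If $b\ge\lfloor a/2\rfloor$, then by symmetry all $\qbin aj$ with $0\le j\le a$ occur, and the
second formula is an identity of Guo \cite{Guo}. Indeed, $\Phi_k(q)$ divides $\qbin aj$ once
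if $(j\bmod k)>(a\bmod k)$, and not at all otherwise. For $2\le k\le a$, such a $j$ exists
exactly when $k\nmid a+1$.
\end{proof}

\begin{example}
Proposition \ref{p S} gives $D(S((3,1)))\doteq[3]$ and $D(S((4,2)))\doteq[3][4]$. These are
the corner entries of the integral matrices displayed in \cite[Example 7.6]{Bla}.
\end{example}

\subsection{Products of cyclotomic polynomials}
Let $\Mer(x)$ be the Mertens function, the sum of the M\"obius function over the positive
integers up to $x$. M\"obius inversion gives
\begin{equation}\label{e mertens}
(1-q)\,\Pi_n(q)=\prod_{d=1}^n(1-q^d)^{\Mer(n/d)}.
\end{equation}
A polynomial with nonnegative coefficients is nondecreasing on $(0,1)$. The next lemma shows
that $\Pi_n$ is far from having this property.

\begin{lemma}\label{l analytic}
There are constants $\xi,\delta>0$ such that, for all sufficiently large $n$,
\[
\frac{q\,\Pi_n'(q)}{\Pi_n(q)}\le-\delta n^2\qquad\text{at }q=e^{-\xi/n}.
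\]
\end{lemma}

\begin{proof}
Put $\kappa(y)=1-y/(e^y-1)$, so that $0\le\kappa(y)\le\min(1,y/2)$ for $y>0$. Comparing orders
of vanishing at $q=1$ in \eqref{e mertens} gives $\sum_{d\le n}\Mer(n/d)=1$. Taking the
logarithmic derivative of \eqref{e mertens} at $q=e^{-y}$ therefore gives
\[
y\,\frac{q\,\Pi_n'(q)}{\Pi_n(q)}=\sum_{d=1}^n\Mer(n/d)\,\kappa(dy)-\kappa(y).
\]
Fix $x>0$ and take $y=x/n$. The function $t\mapsto\Mer(1/t)\kappa(xt)$ on $(0,1]$ is bounded
in absolute value by $x/2$ and has countably many discontinuities. So it is Riemann
integrable, and
\begin{equation}\label{e limit}
\lim_{n\to\infty}\frac{x}{n^2}\,\frac{q\,\Pi_n'(q)}{\Pi_n(q)}\bigg|_{q=e^{-x/n}}
=F(x):=\int_0^1\Mer(1/t)\,\kappa(xt)\,dt.
\end{equation}
The function $F$ is continuous and $|F(x)|\le x/2$. By \eqref{e limit}, it suffices to find
$\xi$ with $F(\xi)<0$.

For $-1<\re s<0$ we have the absolutely convergent integrals
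\[
\int_0^\infty\kappa(y)\,y^{s-1}dy=-\Gamma(1+s)\zeta(1+s),\qquad
\int_0^1\Mer(1/t)\,t^{-s}dt=\frac1{(1-s)\zeta(1-s)}.
\]
The first is in \cite[\S2.7]{Tit}. The second is partial summation of the Dirichlet series of
$1/\zeta(1-s)$. By Fubini's theorem, in the same strip,
\[
\int_0^\infty F(x)\,x^{s-1}dx=Z(s):=-\frac{\Gamma(1+s)\zeta(1+s)}{(1-s)\zeta(1-s)}.
\]
The meromorphic function $Z$ is regular at every real point of $(-1,1)$, because $\zeta$ has no
real zero in $(0,2)$ and the two poles at $s=0$ cancel. On the other hand, let $\rho$ be a zero
of $\zeta$ with $0<\re\rho<1$. Then $\zeta(2-\rho)\ne0$, so $Z$ has a pole at $1-\rho$.

Suppose that $F\ge0$ on $[1,\infty)$. The integral $I(s)=\int_1^\infty F(x)x^{s-1}dx$
converges for $\re s<0$. It differs from $Z(s)$ by $\int_0^1F(x)x^{s-1}dx$, which is
holomorphic for $\re s>-1$. Landau's theorem \cite[Lemma 15.1]{MV} says that the abscissa of
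convergence of such an integral with nonnegative integrand, if finite, is a singular point.
So $I(s)$ converges and is holomorphic for all $\re s<1$. This contradicts the pole at
$1-\rho$.
\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{t false}
Conjecture \ref{cj}(a) fails for each of $T(\lambda)$, $T'(\lambda)^{-1}$ and $S(\lambda)$,
and Conjecture \ref{cj}(b) fails for both of its matrices, at some $\lambda\vdash r$ for every
sufficiently large $r$. More precisely:
\begin{enumerate}
\item[(i)] For all large $n$, every nonzero entry of $D(X)X$ has coefficients of both signs,
where $X$ is $T((n,1))$ or $T'((n,1))^{-1}$.
\item[(ii)] For all large $a$ and all $\lfloor a/2\rfloor\le b\le a$, the $(Q_0,Q_0)$ entry of
$D(X)X$ has coefficients of both signs, where $X=S((a,b))$.
\item[(iii)] The $(Q_0,Q_0)$ entry of $D(X)X$ has coefficients of both signs for
$X=T((95,1))$, and for $X=S((93,b))$ with $46\le b\le93$.
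\end{enumerate}
\end{theorem}

\begin{proof}
In every case the $(Q_0,Q_0)$ entry of $D(X)X$ is $D(X)$ itself. So the first sentence follows
from (i) with $n=r-1$ and from (ii) with $b=\lfloor r/2\rfloor$. Recall also that
$T'(\lambda)^{-1}=T(\lambda)^t$.

By Propositions \ref{p T} and \ref{p S}, each entry in (i) and (ii) is, up to a sign and a
power of $u$, a polynomial
\[
f(q)=\Pi_n(q)\,\frac{(i)_q}{(j)_q},\qquad1\le i\le j\le n,
\]
with $n=a+1$ in (ii). It has constant term $1$ and is positive on $(0,1)$. For $q>0$ we have
$0\le q\frac{d}{dq}\log(k)_q\le k-1$. So Lemma \ref{l analytic} gives
$qf'(q)/f(q)\le-\delta n^2+n$ at $q=e^{-\xi/n}$. This is negative for large $n$, and then $f$
has a negative coefficient. This proves (i) and (ii).

By \eqref{e mertens}, the coefficient of $q$ is $1-\Mer(n)$ in $\Pi_n(q)$, and it is $-\Mer(n)$
in $\Pi_n(q)/(n)_q$. The numbers of squarefree integers up to $94$ with $0,1,2,3$ prime factors
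are $1,24,29,5$. Hence $\Mer(94)=1$ and $\Mer(95)=2$. It follows that
\[
D(T((95,1)))\doteq1-q+\cdots,\qquad D(S((93,b)))\doteq1-q+\cdots,
\]
which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amo} F. Amoroso. On the heights of a product of cyclotomic polynomials.
\emph{Rend. Sem. Mat. Univ. Politec. Torino}, 53, 1995.

\bibitem{Bai} J. Baine. On the coefficients in the Jones--Wenzl idempotent.
arXiv:2406.06333.

\bibitem{Bla} J. Blasiak. Quantum Schur--Weyl duality and projected canonical bases.
arXiv:1102.1453.

\bibitem{Bru} J. Brundan. Dual canonical bases and Kazhdan--Lusztig polynomials.
\emph{J. Algebra}, 306:17--46, 2006.

\bibitem{FG} C. K. Fan and R. M. Green. Monomials and Temperley--Lieb algebras.
\emph{J. Algebra}, 190:498--517, 1997.

\bibitem{G1} M. Geck. On the induction of Kazhdan--Lusztig cells.
\emph{Bull. London Math. Soc.}, 35:608--614, 2003.

\bibitem{G2} M. Geck. Kazhdan--Lusztig cells and the Murphy basis.
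\emph{Proc. London Math. Soc.}, 93:635--665, 2006.

\bibitem{G3} M. Geck. Leading coefficients and cellular bases of Hecke algebras.
\emph{Proc. Edinb. Math. Soc.}, 52:653--677, 2009.

\bibitem{GP} M. Geck and G. Pfeiffer. \emph{Characters of finite Coxeter groups and
Iwahori--Hecke algebras}. Oxford University Press, 2000.

\bibitem{GW} T. Goertzen and G. Williamson. Kazhdan--Lusztig basis and optimization.
arXiv:2604.18894.

\bibitem{Guo} V. J. W. Guo. On the least common multiple of $q$-binomial coefficients.
\emph{Integers}, 10:351--356, 2010.

\bibitem{HY} A. Haidar and O. Yacobi. Relations between generalised Gelfand--Tsetlin and
Kazhdan--Lusztig bases of $S_n$. arXiv:2411.04432.

\bibitem{KKP} A. Karrila, K. Kyt\"ol\"a, and E. Peltola. Conformal blocks, $q$-combinatorics,
and quantum group symmetry. \emph{Ann. Inst. Henri Poincar\'e D}, 6, 2019.

\bibitem{KL} D. Kazhdan and G. Lusztig. Representations of Coxeter groups and Hecke algebras.
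\emph{Invent. Math.}, 53:165--184, 1979.

\bibitem{KMS} M. Khovanov, V. Mazorchuk, and C. Stroppel. A categorification of integral
Specht modules. \emph{Proc. Amer. Math. Soc.}, 136:1163--1169, 2008.

\bibitem{LC} G. Lusztig. Cells in affine Weyl groups. In \emph{Algebraic groups and related
topics}, Adv. Stud. Pure Math. 6, pages 255--287, 1985.

\bibitem{LQ} G. Lusztig. \emph{Introduction to quantum groups}. Birkh\"auser, 1993.

\bibitem{LU} G. Lusztig. \emph{Hecke algebras with unequal parameters}. CRM Monograph
Series 18. Amer. Math. Soc., 2003.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan. \emph{Multiplicative number theory I.
Classical theory}. Cambridge University Press, 2007.

\bibitem{Pyl} P. Pylyavskyy. Positive bases of the symmetric group algebra.
arXiv:2612.09181.

\bibitem{Ram} A. Ram. Seminormal representations of Weyl groups and Iwahori--Hecke algebras.
\emph{Proc. London Math. Soc.}, 75:99--133, 1997.

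\bibitem{SX} L. Scott and N. Xi. Some non-trivial Kazhdan--Lusztig coefficients of an affine
Weyl group. \emph{Sci. China Math.}, 53, 2010.

\bibitem{Ska} M. Skandera. On the dual canonical and Kazhdan--Lusztig bases and 3412-,
4231-avoiding permutations. \emph{J. Pure Appl. Algebra}, 212:1086--1104, 2008.

\bibitem{Tit} E. C. Titchmarsh. \emph{The theory of the Riemann zeta-function}. Second
edition. Oxford University Press, 1986.

\bibitem{Zel} A. V. Zelevinsky. Small resolutions of singularities of Schubert varieties.
\emph{Funct. Anal. Appl.}, 17:142--144, 1983.

\end{thebibliography}

\end{document}
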